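# Nearly Optimal Approximation Schemes for Stabbing Rectilinear Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of stabbing $n$ rectilinear polygons with horizontal line segments of minimum total length, where each polygon is a stack of at most $k$ rectangles. For stacks that satisfy the hourglass condition, a QPTAS with running time $n^{O(\varepsilon^{-4}\log^3 n)}$ is known. A PTAS with exponent $O(\varepsilon^{-3})$ is known if $k$ and the ratio of widths within each stack are constant [Khan, Subramanian, Widmann, and Wiese, 2024]. These results leave open whether the hourglass case admits a PTAS.

In this paper, we improve both schemes with one algorithm and answer this question. For hourglass shapes, we compute a $(1+\varepsilon)$-approximation in time $(kn)^{O(\varepsilon^{-1}\log n)}$. If the widths within each such shape differ by at most a factor $\rho$, the time is $(kn)^{O(\varepsilon^{-1}\log(\rho/\varepsilon))}$. In the setting of the known PTAS, we lower the exponent to $O(\varepsilon^{-1}\log\varepsilon^{-1})$, which is new even for rectangles.

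On the negative side, hourglass shapes admit no PTAS unless $\mathsf{FPT}=\mathsf{W}[1]$, already for $k=3$. Moreover, even for L-shapes, neither factor of the exponent $\varepsilon^{-1}\log n$ can be replaced by a smaller power, unless 3-SAT with $M$ clauses can be solved in time $2^{O(M^{1-\delta})}$ for some $\delta>0$.

## 1 Introduction

Stabbing is a weighted geometric covering problem. Its input is a family of objects in the plane, and each object has to be crossed from its left boundary to its right boundary by a horizontal line segment. The total length of the chosen segments is to be minimized. Chan, van Dijk, Fleszar, Spoerhase, and Wolff [6] proposed the problem for axis-parallel rectangles, with applications to frequency allocation and network design.

For rectangles, they proved $\mathsf{NP}$-hardness and gave an $O(1)$-approximation. Eisenbrand, Gallato, Svensson, and Venzin [9] then found a quasi-polynomial time approximation scheme (QPTAS). Later, Khan, Subramanian, and Wiese [13] obtained a PTAS with running time $(n/\varepsilon)^{O(1/\varepsilon^3)}$.

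Khan, Subramanian, Widmann, and Wiese [12] extended the problem to *$k$-shapes*, which are stacks of at most $k$ rectangles with nested adjacent edges. They identified two cases that admit approximation schemes. In the first, each shape is an *hourglass*: its rectangles only get wider as one moves away from the narrowest one. Here they give a QPTAS with a stated running time of $n^{O(\varepsilon^{-4}\log^3n)}$. In the second, $k$ and the ratio of widths within each shape are constant. Here they give a PTAS with running time $(kn/\varepsilon)^{O(1/\varepsilon^3)}$. They also show that unrestricted $3$-shapes are $\mathsf{APX}$-hard. To our knowledge, these are the best bounds to date.

For rectangles, the QPTAS was a step towards a PTAS. Can the same be expected for hourglass shapes, or at least for L-shapes? If not, how large does the exponent have to be?

### 1.1 Our contribution

We give a deterministic $(1+\varepsilon)$-approximation algorithm for hourglass shapes with running time
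$$(kn)^{O(\varepsilon^{-1}\log\min\{\rho/\varepsilon,\;n\})},$$
where $\rho$ is the largest ratio of two widths within one shape (Theorem 11 and Corollary 12). Thus the exponent of the QPTAS drops from $\varepsilon^{-4}\log^3n$ to $\varepsilon^{-1}\log n$. The algorithm handles all $k$-shapes, with an exponent that depends on how far they are from being hourglasses. For constant $k$ and $\rho$ it runs in time $n^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$, which improves the PTASs of [12] and [13].

We build on several known ideas. The dynamic program stores a region and a few chosen segments, as in [13]. The analysis uses a randomly shifted hierarchical grid [2, 11, 13] and horizontal cuts that are charged to the optimum [9]. That the hourglass condition keeps the subproblems independent was observed in [12].

The main difference is that we never pay separately for shapes that cross a vertical grid line. We represent each shape by one point and let the segments of a subproblem extend beyond its region. This removes the need for an auxiliary approximation algorithm. We then show that a subproblem has to remember only $O(1/\varepsilon)$ segments per relevant length scale on average. The loss is $O(\varepsilon)$ over all scales together.

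Next, we show that the dependence on the number of scales is inherent. We construct a gadget whose three segments store a value from a large domain, and which can be compared with any gadget nested below it. A reduction from approximating the clique number then shows that hourglass $3$-shapes have no polynomial time $49/48$-approximation unless $\mathsf{FPT}=\mathsf W[1]$ (Theorem 15).

Finally, we reduce 3-SAT to instances consisting only of L-shapes (Theorem 17). A PTAS for these would solve 3-SAT with $M$ clauses in time $2^{\tilde O(\sqrt M)}$. Lowering the power of either $\log n$ or $1/\varepsilon$ in our exponent would solve it in time $2^{O(M^{1-\delta})}$ for some $\delta>0$. Refutations of the Exponential Time Hypothesis have recently been claimed (see the discussion in [3, Section 8]), and none of our results assumes that hypothesis.

### 1.2 Other related work

Marx [15] gave conditional lower bounds on the dependence of geometric approximation schemes on $\varepsilon$. Cáceres, Kisfaludi-Bak, and Odak [5] recently developed a framework for such bounds. Our main lower bounds concern the dependence on $n$ for one fixed $\varepsilon$. Storing a value as a position and comparing positions by inequalities is a standard device in this area; see, e.g., Marx and Sidiropoulos [16].

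Aaronson, Impagliazzo, and Moshkovitz [1] proved quasi-polynomial lower bounds for free games by grouping the variables of a PCP into sets of about square-root size. We use this idea in our reduction from 3-SAT.

Stabbing with entire horizontal and vertical lines is a different problem. We refer to Elbassioni, Gajjala, and Ray [10] for recent results on it.

## 2 Preliminaries

Logarithms are to base $2$, and $[q]:=\{1,\dots,q\}$. The notation $\tilde O$ hides polylogarithmic factors. Running times of our algorithm count arithmetic operations.

An input rectangle $R=X(R)\times Y(R)$ is closed, has integer coordinates, and has width $w(R)\ge1$. A segment $s=X(s)\times\{y(s)\}$ has *length* $|s|$ and *height* $y(s)$. It *stabs* $R$ if $X(R)\subseteq X(s)$ and $y(s)\in Y(R)$. We write $\|A\|$ for the total length of a set $A$ of segments.

**Definition 1** ([12]). A *$k$-shape* is a stack $R_1,R_2,\dots$ of at most $k$ rectangles in which the top edge of $R_i$ contains, or is contained in, the bottom edge of $R_{i+1}$. It is *stabbed* if one of its rectangles is stabbed. It satisfies the *hourglass condition* if its sequence of widths is first non-increasing and then non-decreasing.

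In [12], the hourglass condition is formalized by forbidding a rectangle that is wider than both of its neighbors. This is the same condition once consecutive rectangles of equal width are merged. An *L-shape* is a stack of two rectangles of different widths whose left sides or right sides are aligned.

An instance is a set $\mathcal K$ of $n\ge2$ $k$-shapes, and $\mathrm{OPT}$ is the minimum total length of a set of segments that stabs all of them. Let $w_{\min}(K)$ and $w_{\max}(K)$ be the smallest and largest width in a shape $K$. The *waist* of $K$ is its lowest rectangle of width $w_{\min}(K)$. The *anchor* $(x_K,y_K)$ is the center of the waist.

**Definition 2.** The *width ratio* of an instance is $\rho:=\max_K w_{\max}(K)/w_{\min}(K)$. Its *bulge* is the least $\beta\ge1$ such that
$$X(R')\subseteq[x_K-\beta w(R),\;x_K+\beta w(R)]$$
for every shape $K$, every rectangle $R$ of $K$, and every rectangle $R'$ of $K$ from the waist to $R$, both included.

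**Lemma 3.** *Every instance has $\beta\le k\rho$. If all shapes satisfy the hourglass condition, then $\beta=1$.*

*Proof.* The projection of $K$ to the $x$-axis is an interval that contains $x_K$ and has length at most $k\,w_{\max}(K)\le k\rho\, w(R)$. In an hourglass shape we have $x_K\in X(R')\subseteq X(R)$. ∎

We allow real coordinates for segments, which does not change the optimum. Indeed, suppose that $s$ stabs at least one input rectangle. Shrink $X(s)$ to the smallest interval containing the projections of all rectangles that $s$ stabs, and lower $s$ to the highest of their bottom edges. The resulting segment $\hat s$ still stabs these rectangles, and $|\hat s|\le|s|$. It is determined by a left, a right, and a bottom edge from the input. We call such segments *candidates*. There are at most $(kn)^3$ of them.

## 3 Approximation scheme

In this section, we give one algorithm for all values of $\beta$ and $\rho$. Let $\varepsilon=2^{-\lambda}$ for an integer $\lambda\ge2$, and set $\rho':=\min\{\rho,n^2/\varepsilon\}$. As in [12, 13], we first remove the shapes that are very cheap to stab. Proofs omitted here are in Appendix A.

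**Lemma 4.** *At an additional cost of $\varepsilon\,\mathrm{OPT}$, we may assume that $w(R)\le\rho'\,w_{\min}(K)$ whenever an optimal solution stabs a rectangle $R$ of a shape $K$.*

We represent each shape $K$ by the point $(x_K,y_K,w_{\min}(K))\in\mathbb R^3$. A *group* is the set of all shapes whose points lie in some axis-parallel box. A *split* partitions a group into two groups by a threshold on one coordinate.

**Definition 5.** A *plan with memory $B$* is a finite rooted tree in which each node $v$ carries a group $Q_v$ and a set $A_v$ of at most $B$ segments, such that

- the root carries $(\mathcal K,\emptyset)$,
- each inner node has either one child with the same group, or two children whose groups form a split of its group, and
- for each leaf $v$, the set $A_v$ stabs all shapes in $Q_v$.

The *cost* of the plan is the sum of $\|A_v\setminus A_{\mathrm{parent}(v)}\|$ over all non-root nodes $v$.

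Thus a plan may forget a segment for free, but it pays again if it needs that segment later. We search for a good plan with a dynamic program. It has an entry $\mathrm{DP}(Q,A)$ for each group $Q$ and each set $A$ of at most $B$ candidates, given by
$$\mathrm{DP}(Q,A):=\min_{A'}\big(\|A'\setminus A\|+G(Q,A')\big).\tag{1}$$
Here $A'$ ranges over all sets of at most $B$ candidates. We set $G(Q,A'):=0$ if $A'$ stabs all of $Q$. Otherwise, $G(Q,A')$ is the minimum of $\mathrm{DP}(Q_1,A')+\mathrm{DP}(Q_2,A')$ over all splits of $Q$ into non-empty groups $Q_1,Q_2$, and it is $\infty$ if there is no such split.

**Lemma 6.** *For $B\ge1$, the dynamic program runs in time $(kn)^{O(B)}$. It yields a feasible solution whose length is at most the cost of any plan with memory $B$.*

We run it with
$$p:=\lceil\beta/\varepsilon\rceil,\qquad\Delta:=\lceil\log(\beta\rho')\rceil,\qquad B:=p\lambda+(\Delta+1)(p+2).$$

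### 3.1 Analysis

Fix an optimal solution $S$ in which every segment stabs some rectangle. We turn $S$ into a cheap plan with memory $B$. The *level* of $s\in S$ is $j(s):=\lceil\log(\beta|s|)\rceil\ge0$, so that
$$|s|\le\beta|s|\le2^{j(s)}<2\beta|s|.$$

**Columns.** Let $D:=\max_s j(s)+\lambda+1$, and choose an offset $z\in[0,2^D)$ uniformly at random. For $0\le j\le D$, the *columns of level $j$* are the intervals $[z+i2^j,\,z+(i+1)2^j)$ with $i\in\mathbb Z$. The *parent* of a column of level $j<D$ is the column of level $j+1$ that contains it. Let $V^+$ be the union of a column $V$ and its two neighbors of the same level. If $U$ is the parent of $V$, then $V^+\subseteq U^+$.

For $s\in S$, let $Z(s)$ be the interval $X(s)$ extended by $2^{j(s)}$ on each side. Let $j^*(s)$ be the smallest level $j>j(s)$ such that $Z(s)$ lies in a single column of level $j$, or $j=j(s)+\lambda$. For a column $V$ of level $j$, we call $s$

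- *heavy* for $V$ if $j\le j(s)$ and $V^+$ contains an endpoint of $X(s)$,
- *light* for $V$ if $j(s)<j\le j^*(s)$ and $V$ meets $Z(s)$, and
- *active* for $V$ if it is heavy or light for $V$.

The *sources* of $s$ are the columns of level $j^*(s)$ that meet $Z(s)$. The plan will pay for $s$ at its sources and pass it down from there.

**Lemma 7.** *For each $s\in S$ the following holds.*

1. *If $s$ is active for $V$, then $V$ is a source of $s$ or $s$ is active for the parent of $V$.*
2. *The expected number of sources of $s$ is at most $1+3\varepsilon$.*
3. *The columns for which $s$ is heavy have total width at most $24\beta|s|$. Those for which $s$ is light have expected total width at most $36\beta\lambda|s|$.*

**Walls and cells.** For each column $V$, we sort its heavy segments by height and mark every $p$-th one. We also sort its light segments by height and mark every $(p\lambda)$-th one. At the height of each marked segment, we create a new segment whose projection is the closure of $V^+$. We call it a *blocker of $V$*.

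The *walls* of $V$ are the blockers of $V$, the blockers of its ancestors, and the segments $s\in S$ with $V^+\subseteq X(s)$. The projection of each wall of $V$ contains $V^+$, and each wall of the parent of $V$ is a wall of $V$. At every height where $V$ has a wall, we *designate* one of them. If the parent has a wall at this height, we keep the parent's choice.

The *cells* of $V$ are the sets $V\times[y,y')$, where $y<y'$ are consecutive among the wall heights of $V$ and $\pm\infty$. The cells of level $j$ partition the plane and refine those of level $j+1$. Hence each cell of level less than $D$ has a parent cell. For a cell $C=V\times[y,y')$, we define three sets.

- $\mathcal H(C)$ consists of the designated walls at $y$ and $y'$, where these are finite, and the heavy segments of $V$ with height in $(y,y')$.
- $\mathcal L(C)$ consists of the light segments of $V$ with height in $(y,y')$.
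- $A(C)$ is the union of $\mathcal L(C)$, $\mathcal H(C)$, and the sets $\mathcal H(C')$ of all ancestors $C'$ at most $\Delta$ levels above $C$.

No marked segment of $V$ has its height in $(y,y')$. Therefore $|\mathcal H(C)|\le p+2$ and $|\mathcal L(C)|\le p\lambda$, which gives $|A(C)|\le B$. A column of level $D$ has no active segments and no walls, so its only cell has $A(C)=\emptyset$.

**Lemma 8.** *Let $C$ be the cell of level $\lceil\log w_{\min}(K)\rceil$ that contains the anchor of a shape $K$. Then $A(C)$ stabs $K$.*

*Proof.* Let $s\in S$ stab the rectangle $R$ of $K$, and put $j:=\lceil\log(\beta w(R))\rceil\le j(s)$. Let $C'=V\times[y,y')$ be the cell of level $j$ that contains the anchor. We have $w_{\min}(K)\le w(R)\le\rho'w_{\min}(K)$ by Lemma 4. Hence $C'$ is $C$ or an ancestor at most $\Delta$ levels above it, and $\mathcal H(C')\subseteq A(C)$.

By Definition 2, all rectangles from the waist to $R$ project into $[x_K-2^j,x_K+2^j]\subseteq V^+$. Together they cover all heights between $y_K$ and $y(s)$. So every wall of $V$ at such a height stabs $K$. If $y(s)\notin(y,y')$, this applies to the designated wall at $y$ or at $y'$, and we are done.

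Otherwise, $s$ is not a wall of $V$. Then $X(s)$ meets $V^+$ without containing it, so it has an endpoint in $V^+$. As $j\le j(s)$, the segment $s$ is heavy for $V$, and thus $s\in\mathcal H(C')$. ∎

The next lemma identifies what we pay when we move from a cell to one of its children. In particular, segments of $S$ that serve as walls are already paid for.

**Lemma 9.** *Let $C=V\times[y,y')$ be a cell with parent $P$. Each segment in $A(C)\setminus A(P)$ is either a blocker of $V$ at height $y$ or $y'$, or a segment of $S$ that has $V$ as a source and its height in $(y,y')$.*

Following the hierarchy of cells now gives the plan.

**Lemma 10.** *There is a plan with memory $B$ and cost at most $(1+363\varepsilon)\,\mathrm{OPT}$.*

The offset occurs only in the analysis, so the algorithm is deterministic. After rescaling $\varepsilon$, we obtain our main theorem.

**Theorem 11.** *For every $\varepsilon\in(0,1/2]$, a $(1+\varepsilon)$-approximate solution for stabbing $n$ $k$-shapes with bulge $\beta$ and width ratio $\rho$ can be computed in time*
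$$(kn)^{O\left(\frac\beta\varepsilon\,\log\min\left\{\frac{\beta\rho}\varepsilon,\;n\right\}\right)}.$$

Lemma 3 yields the following special cases.

**Corollary 12.** *For hourglass shapes, the running time is $(kn)^{O(\varepsilon^{-1}\log\min\{\rho/\varepsilon,\,n\})}$. For arbitrary $k$-shapes with constant $k$ and $\rho$, and in particular for rectangles, it is $n^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$.*

## 4 Hardness under the hourglass condition

In this section, we prove that the QPTAS is unlikely to be improvable to a PTAS. Both of our reductions use the same family of instances, which we describe first. Proofs omitted here are in Appendix B.

### 4.1 A tree of gadgets

Fix integers $r,h\ge1$ and $q\ge2$. We take a complete binary tree with $h$ levels and replace each node by a path of $r$ *gadgets*. Formally, a gadget is a pair $g=(\sigma,i)$ of a binary string $\sigma$ with $|\sigma|<h$ and an index $0\le i<r$. Its depth is $r|\sigma|+i$. If $i<r-1$, its child is $(\sigma,i+1)$. Otherwise its children are $(\sigma0,0)$ and $(\sigma1,0)$, provided that $|\sigma|<h-1$.

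**Horizontal layout.** We set
$$u_g:=2^{h-1-|\sigma|},\qquad a_g:=(4r-2i)u_g,\qquad b_g:=a_g-u_g,\qquad c_g:=a_g-2u_g.$$
Then $c_g\ge2ru_g$, and every child $g'$ of $g$ has $a_{g'}=c_g$. The gadget is meant to be served by three segments with projections
$$X^1_g:=[-c_g,c_g],\qquad X^2_g:=[-a_g,b_g],\qquad X^3_g:=[-b_g,a_g].$$
Their total length is $T_g:=2(a_g+b_g+c_g)\le24ru_g$. Let $T:=\sum_gT_g$.

**Vertical layout.** Each gadget receives a *slab* of $3(q+2)$ consecutive integer heights, starting at some $y_g$. We assign the slabs from bottom to top in post-order, without gaps. Hence the slabs of the proper descendants of $g$ fill a range of integers directly below the slab of $g$. For $0\le t\le q+1$, we write
$$\langle1,t\rangle_g:=y_g+t,\qquad\langle2,t\rangle_g:=y_g+(q+2)+t,\qquad\langle3,t\rangle_g:=y_g+3(q+2)-1-t.$$
The third part of the slab is thus numbered downwards. We drop the index $g$ when it is clear.

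**Shapes of a gadget.** For $e=1,2,3$, the gadget contains the rectangle with projection $X^e$ that spans the heights between $\langle e,1\rangle$ and $\langle e,q\rangle$. It also contains the L-shapes
$$[-a,0]\times[\langle2,t\rangle,\langle3,t-1\rangle]\ \cup\ [-c,0]\times[\langle3,t-1\rangle,\langle3,0\rangle]\qquad(2\le t\le q),\tag{2}$$
$$[0,c]\times[\langle1,0\rangle,\langle1,t\rangle]\ \cup\ [0,a]\times[\langle1,t\rangle,\langle3,t+1\rangle]\qquad(1\le t\le q).\tag{3}$$
If a solution uses just three segments $X^e\times\{\langle e,t_e\rangle\}$ here, these shapes force $t_1\le t_3\le t_2$. We regard $t_3\in[q]$ as the value of the gadget.

**Constraints.** Let $f$ be a proper ancestor of $g$, and let $t,t'\in[q]$. Put $\zeta:=\langle2,t-1\rangle_g$ and $I:=[\langle1,t+1\rangle_g,\zeta]$. We use two kinds of constraints.

The *implication* "if $g$ has value $t$, then $f$ has value $t'$" is encoded by the two L-shapes
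$$[-c_g,0]\times I\ \cup\ [-a_f,0]\times[\zeta,\langle2,t'\rangle_f],\tag{4}$$
$$[0,c_g]\times I\ \cup\ [0,a_f]\times[\zeta,\langle3,t'\rangle_f].\tag{5}$$

The *exclusion* "if $g$ has value $t$, then $f$ does not have value $t'$" is encoded by the $3$-shape
$$[0,c_g]\times I\ \cup\ [0,b_f]\times[\zeta,\langle2,t'-1\rangle_f]\ \cup\ [0,a_f]\times[\langle2,t'-1\rangle_f,\langle3,t'+1\rangle_f].\tag{6}$$

We call the lowest rectangle of each of these shapes its *stem*. Since $c_g<b_f<a_f$, all shapes satisfy the hourglass condition. The widths in (2)–(6) lie between $2r$ and $4r\cdot2^{h-1}$, so $\rho\le2^h$.

The next two lemmas apply to the instance formed by all gadgets and an arbitrary set of constraints.

**Lemma 13.** *If the gadgets can be given values in $[q]$ that satisfy all constraints, then $\mathrm{OPT}\le T$.*

**Lemma 14.** *For every feasible solution $S$, one can declare some gadgets* honest *and give them values in $[q]$ such that*

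1. *every constraint between two honest gadgets is satisfied, and*
2. *$\|S\|\ge\left(1+\frac{\varphi}{24r}\right)T$, where $\varphi$ is the expected fraction of dishonest gadgets on a uniformly random root-to-leaf path.*

### 4.2 W[1]-hardness

**Theorem 15.** *Unless $\mathsf{FPT}=\mathsf W[1]$, stabbing hourglass $3$-shapes has no $49/48$-approximation algorithm with running time $F(\rho)\,n^{O(1)}$, for any computable non-decreasing function $F$. In particular, it has no PTAS.*

We reduce from the gap version of the clique problem, using a result of Lin.

**Theorem 16** ([14]). *Unless $\mathsf{FPT}=\mathsf W[1]$, there is no computable $F$ and no algorithm with running time $F(h)\,|G|^{O(1)}$ that distinguishes graphs $G$ with a clique of size $h$ from graphs in which every clique has size less than $h/2$.*

*Proof of Theorem 15.* Let $G$ have vertex set $[q]$. We build the tree with $h$ levels and $r=1$. For every gadget $g$, every proper ancestor $f$ of $g$, and all $t,t'\in[q]$ that are equal or non-adjacent, we add the exclusion (6). The instance has $O(2^hhq^2)$ shapes, and $\rho\le2^h$.

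If $G$ has a clique $\{v_0,\dots,v_{h-1}\}$, we give the value $v_j$ to all gadgets of depth $j$. Lemma 13 yields $\mathrm{OPT}\le T$.

Suppose instead that all cliques have size less than $h/2$, and apply Lemma 14 to an optimal solution. On each root-to-leaf path, the values of the honest gadgets are distinct and pairwise adjacent. Hence $\varphi>1/2$ and $\mathrm{OPT}>\frac{49}{48}T$. An algorithm as in the statement would distinguish the two cases within the time excluded by Theorem 16. ∎

### 4.3 Hardness for L-shapes

With implications alone, we obtain quantitative bounds that nearly match Corollary 12.

**Theorem 17.** *There is a constant $\varepsilon_0>0$ such that the following holds for every fixed $\theta\in[0,1)$ and for instances consisting only of L-shapes.*

1. *A $(1+\varepsilon_0)$-approximation in time $n^{O(\log^\theta n)}$ implies that 3-SAT with $M$ clauses can be solved in time $2^{\tilde O(M^{(1+\theta)/2})}$.*
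2. *An algorithm that, given any $\varepsilon\in(0,1)$, finds a $(1+\varepsilon)$-approximation in time $n^{\varepsilon^{-\theta}(\log n)^{O(1)}}$ implies that 3-SAT can be solved in time $2^{\tilde O(M^\theta)}$.*

Our starting point is the quasi-linear PCP theorem of Ben-Sasson and Sudan [4] and Dinur [7], in the form stated in [8].

**Theorem 18** ([4, 7]). *There are constants $\gamma>0$ and $d\ge1$ and a polynomial time algorithm that maps a 3-CNF formula with $M$ clauses to a 3-CNF formula $\Phi$ with $m=\tilde O(M)$ clauses, in which each variable occurs in at most $d$ clauses. If the given formula is satisfiable, so is $\Phi$. Otherwise, every assignment violates at least $\gamma m$ clauses of $\Phi$.*

Let $r,\ell$ be positive integers such that $L:=r\ell$ satisfies
$$L\le m\qquad\text{and}\qquad2L^3\le2^\ell.\tag{7}$$
We partition the at most $3m$ variables of $\Phi$ into *blocks* $0,\dots,L-1$, each of size at most $\lceil3m/L\rceil\le4m/L$. Empty blocks are allowed. The *type* of a clause is the set of blocks that contain its variables. At most $L^3$ types occur.

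A *witness* for a type is an assignment to the variables of its blocks that satisfies all clauses of this type. If some type has no witness, then $\Phi$ is unsatisfiable and we stop. Otherwise, let $q:=2^{\lceil12m/L\rceil}$. For each block we fix a surjection from $[q]$ onto its assignments, and for each type a surjection from $[q]$ onto its witnesses. We say that a value *encodes* its image.

A type with $m'$ clauses is given $\lceil2^{\ell-1}m'/m\rceil$ binary strings of length $\ell$. By (7), at most $2^{\ell-1}+L^3\le2^\ell$ strings are needed in total, so we can give each string to at most one type.

We now build the tree with $h:=3\ell$, so that each root-to-leaf path has $3L$ gadgets.

- Every gadget of depth $j<L$ *represents* block $j$.
- A gadget $(\sigma,i)$ with $|\sigma|\ge2\ell$ *checks* the type that was given the string $\sigma_{\ell+1}\cdots\sigma_{2\ell}$, if there is one.

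Suppose that $g$ checks a type and that its ancestor $f$ represents a block of this type. For each $t\in[q]$, we restrict the witness encoded by $t$ to that block, and let $t'$ be the smallest value that encodes the restriction. We add the implication "if $g$ has value $t$, then $f$ has value $t'$".

**Lemma 19.** *Let $\varepsilon_0:=\gamma/(600d)$. The instance has $2^{O(\ell+m/(r\ell))}$ shapes and can be built in time $2^{O(\ell+m/(r\ell))}m^{O(1)}$. If $\Phi$ is satisfiable, then $\mathrm{OPT}\le T$. If every assignment violates at least $\gamma m$ clauses, then $\mathrm{OPT}>(1+\varepsilon_0/r)T$.*

Theorem 17 follows by taking $r=1$ for the first part and $r=\Theta(m/\log m)$ for the second; see Appendix B.4.

## A Missing proofs from Section 3

### A.1 Proof of Lemma 4

Let $w^*:=\max_Kw_{\min}(K)$. Then $w^*\le\mathrm{OPT}\le nw^*$. We stab each shape with $w_{\min}(K)\le\varepsilon w^*/n$ at its waist and remove it. This costs at most $\varepsilon w^*\le\varepsilon\,\mathrm{OPT}$, and the optimum does not increase.

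If an optimal solution of the remaining instance stabs a rectangle $R$ of a remaining shape $K$, then $w(R)\le nw^*<(n^2/\varepsilon)\,w_{\min}(K)$. The bound $w(R)\le\rho\,w_{\min}(K)$ holds by definition. We keep the original values of $n$, $\beta$, and $\rho$, which are only used as upper bounds. ∎

### A.2 Proof of Lemma 6

There are $O(n^6)$ groups, $O(n)$ splits of each group, and $(kn)^{O(B)}$ sets of at most $B$ candidates. So we can evaluate (1) in order of increasing $|Q|$ in time $(kn)^{O(B)}$. Tracing back the minimizers gives segments of total length at most $\mathrm{DP}(Q,A)$ that stab $Q$ together with $A$. We output this set for $(\mathcal K,\emptyset)$.

Now consider a plan with memory $B$. Delete all segments that stab nothing, and replace every other segment $s$ by $\hat s$. The result is again a plan with memory $B$. Its cost is no larger, because each segment that is new at a node is the image of a segment that was new there before.

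Since $\|A'\setminus A\|\le\|A''\setminus A\|+\|A'\setminus A''\|$, equation (1) implies
$$\mathrm{DP}(Q,A)\le\|A''\setminus A\|+\mathrm{DP}(Q,A'').\tag{8}$$
We show by induction that $\mathrm{DP}(Q_v,A_v)$ is at most the cost incurred at the proper descendants of $v$.

At a leaf, the entry is $0$. If $v$ has a child with the same group, we apply (8) and the induction hypothesis to that child. Otherwise, $v$ has children $v_1,v_2$ with non-empty groups. Choosing $A'=A_v$ in (1) gives
$$\mathrm{DP}(Q_v,A_v)\le\mathrm{DP}(Q_{v_1},A_v)+\mathrm{DP}(Q_{v_2},A_v),$$
and we apply (8) and the induction hypothesis to both terms. The statement for the root proves the lemma. ∎

### A.3 Proof of Lemma 7

*Part 1.* Let $V$ have level $j$ and parent $U$. If $s$ is heavy for $V$ and $j<j(s)$, then $s$ is heavy for $U$, since $V^+\subseteq U^+$. If $s$ is heavy for $V$ and $j=j(s)$, then $V$ meets $Z(s)$, so $s$ is light for $U$. If $s$ is light for $V$, then either $j=j^*(s)$ and $V$ is a source, or $s$ is light for $U$.

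*Part 2.* The interval $Z(s)$ does not depend on the offset and has length at most $3\cdot2^{j(s)}$. Hence, for every level $i$,
$$\Pr[Z(s)\text{ does not lie in a single column of level }i]\le3\cdot2^{j(s)-i}.\tag{9}$$
If $Z(s)$ lies in a single column of level $j(s)+\lambda$, then $s$ has exactly one source. By (9), this fails with probability at most $3\varepsilon$. In that case $j^*(s)=j(s)+\lambda$, and there are two sources because $3<2^\lambda$.

*Part 3.* On each level, a point lies in $V^+$ for exactly three columns $V$. So the columns for which $s$ is heavy have total width at most
$$\sum_{j\le j(s)}6\cdot2^j\le12\cdot2^{j(s)}\le24\beta|s|.$$

Now let $j(s)<j\le j(s)+\lambda$. We have $\Pr[j\le j^*(s)]\le3\cdot2^{j(s)-j+1}$. This is trivial for $j=j(s)+1$, and otherwise it follows from (9) with $i=j-1$. Moreover, $Z(s)$ meets at most three columns of level $j$. Thus the columns of level $j$ for which $s$ is light have expected total width at most
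$$3\cdot2^j\cdot3\cdot2^{j(s)-j+1}=18\cdot2^{j(s)}\le36\beta|s|.$$
Summing over the $\lambda$ values of $j$ completes the proof. ∎

### A.4 Proof of Lemma 9

Let $V$ have level $j$ and parent $U$. Every set $\mathcal H(C')$ that a proper ancestor $C'$ contributes to $A(C)$ is also contained in $A(P)$. It therefore suffices to consider a segment $s\in\mathcal H(C)\cup\mathcal L(C)$. Recall that $\mathcal H(P)\cup\mathcal L(P)\subseteq A(P)$.

*Case 1: $s$ is active for $V$ and has its height in $(y,y')$.* If $V$ is not a source of $s$, then $s$ is active for $U$ by Lemma 7. Its height lies strictly inside the vertical range of $P$, so $s\in\mathcal H(P)\cup\mathcal L(P)$.

*Case 2: $s$ is the designated wall at $y$ or $y'$, and $U$ has a wall at this height.* This height lies in the closure of the vertical range of $P$, so it must be one of its two ends. As $V$ keeps the designation of $U$, we have $s\in\mathcal H(P)$.

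*Case 3: $s$ is the designated wall at $y$ or $y'$, and $U$ has no wall at this height.* Then $y(s)$ lies strictly inside the vertical range of $P$. Suppose that $s$ is not a blocker of $V$. Since $s$ is not a wall of $U$, we have $s\in S$ and $V^+\subseteq X(s)$, but $U^+\not\subseteq X(s)$. Hence $X(s)$ has an endpoint in $U^+$. Also $|s|\ge3\cdot2^j$, so $j(s)\ge j+1$. Thus $s$ is heavy for $U$, and $s\in\mathcal H(P)$. ∎

### A.5 Proof of Lemma 10

For a cell $C$ of level $j$, let $Q(C)$ be the group of all shapes with anchor in $C$ and $w_{\min}(K)\le2^j$. All shapes satisfy $w_{\min}(K)\le2^D$. Starting from the root $(\mathcal K,\emptyset)$, splits on the first coordinate therefore produce a node $(Q(C),\emptyset)=(Q(C),A(C))$ for each cell $C$ of level $D$ with $Q(C)\neq\emptyset$.

Below a node $(Q(P),A(P))$, where $P$ has level $j$, we continue as follows.

1. We split off the shapes with $w_{\min}(K)>2^{j-1}$. By Lemma 8, the set $A(P)$ stabs them, so they form a leaf. For $j=0$ no shapes remain.
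2. We split the remaining shapes between the two child columns, and then at the wall heights of these columns. This produces the groups $Q(C)$ of the children $C$ of $P$.
3. For each child $C$ with $Q(C)\ne\emptyset$, we pass from $(Q(C),A(P))$ to a single child node $(Q(C),A(C))$.

All nodes created in steps 1 and 2 keep the set $A(P)$, and nodes with empty groups are leaves. This defines a plan with memory $B$ in which only step 3 incurs a cost.

A blocker of $V$ bounds two cells of $V$, and any height lies strictly inside the range of at most one cell of $V$. By Lemma 9, the plan costs at most
$$\sum_{s\in S}|s|\cdot(\text{number of sources of }s)\;+\;2\cdot(\text{total length of all blockers}).$$
By Lemma 7, the first term has expectation at most $(1+3\varepsilon)\,\mathrm{OPT}$.

Consider a column of width $W$ with $n_1$ heavy and $n_2$ light segments. Its blockers have total length at most $3W\big(n_1/p+n_2/(p\lambda)\big)$. We sum over all columns and apply part 3 of Lemma 7. The expected total length of all blockers is then at most
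$$\sum_{s\in S}3\left(\frac{24\beta|s|}{p}+\frac{36\beta\lambda|s|}{p\lambda}\right)=\frac{180\beta}{p}\,\mathrm{OPT}\le180\varepsilon\,\mathrm{OPT}.$$
Hence some offset gives a plan of cost at most $(1+363\varepsilon)\,\mathrm{OPT}$. ∎

### A.6 Proof of Theorem 11

By Lemmas 4, 6, and 10, the approximation ratio is $1+364\varepsilon$. We replace the given $\varepsilon$ by a power of two in $[\varepsilon/728,\varepsilon/364]$, which changes the claimed exponent by only a constant factor.

If $\beta/\varepsilon\ge n$, we solve the instance exactly by enumerating all sets of at most $n$ candidates. This takes time $(kn)^{O(n)}$, which is within the bound. Otherwise, $\rho'\le n^2/\varepsilon\le n^3$, and thus $\beta\rho'/\varepsilon\le\min\{\beta\rho/\varepsilon,n^4\}$. Since $B=O\big(\frac\beta\varepsilon\log\frac{\beta\rho'}\varepsilon\big)$, the bound follows from Lemma 6. ∎

## B Missing proofs from Section 4

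### B.1 Proof of Lemma 13

For each gadget $g$ with value $\tau_g$, we select the segments $s^e_g:=X_g^e\times\{\langle e,\tau_g\rangle_g\}$ for $e=1,2,3$. Their total length over all gadgets is $T$, and they stab the three rectangles of each gadget.

Shape (2) is stabbed by $s_g^2$ if $\tau_g\ge t$, and by $s_g^3$ if $\tau_g<t$. Shape (3) is stabbed by $s_g^1$ if $\tau_g\le t$, and by $s_g^3$ if $\tau_g>t$.

Now consider a constraint with parameters $g,f,t,t'$. Its stems are stabbed by $s_g^1$ if $\tau_g>t$, and by $s_g^2$ if $\tau_g<t$. So let $\tau_g=t$.

For an implication, we have $\tau_f=t'$. Then $s_f^2$ stabs the upper rectangle of (4), and $s_f^3$ stabs the upper rectangle of (5).

For an exclusion, we have $\tau_f\ne t'$. If $\tau_f<t'$, then $s_f^2$ stabs the middle rectangle of (6). If $\tau_f>t'$, then $s_f^3$ stabs its top rectangle. ∎

### B.2 Proof of Lemma 14

We round all heights in $S$ down to integers, which preserves feasibility.

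**Regions and honest gadgets.** The *region* $\Omega_g$ of a gadget $g$ consists of the points $(x,y)$ such that either

- $y$ is in the slab of $g$ and $|x|\le a_g$, or
- $y$ is in the slab of a proper descendant of $g$ and $c_g<|x|\le a_g$.

Every proper descendant $g'$ of $g$ has $a_{g'}\le c_g$, so the regions are pairwise disjoint. Let $\mu_g$ be the length of the part of $\bigcup S$ inside $\Omega_g$. Then $\|S\|\ge\sum_g\mu_g$.

The three rectangles of $g$ are stabbed. So we can fix $t_1(g),t_2(g),t_3(g)\in[q]$ such that $S$ covers the three *main segments* $X^e_g\times\{\langle e,t_e(g)\rangle_g\}$. These are disjoint and lie in $\Omega_g$, and hence $\mu_g\ge T_g$. We call $g$ *honest* if $\mu_g<T_g+u_g$, and we then give it the value $t_3(g)$.

**Proof of part 2.** A gadget $g=(\sigma,i)$ lies on a random root-to-leaf path with probability $2^{-|\sigma|}=u_g/2^{h-1}$, and every such path has $rh$ gadgets. Therefore
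$$\sum_gu_g=2^{h-1}rh\qquad\text{and}\qquad\sum_{g\text{ dishonest}}u_g=\varphi\cdot2^{h-1}rh.$$
Using $T\le24r\sum_gu_g$, we get
$$\|S\|\ge T+\varphi\sum_gu_g\ge\Big(1+\frac\varphi{24r}\Big)T.$$

**Structure of an honest gadget.** The points $0,\pm c_g,\pm b_g,\pm a_g$ cut $[-a_g,a_g]$ into six open intervals, which we call the *pieces* of $g$. Each piece has length at least $u_g$, and for each $e$ it is either contained in $X^e_g$ or disjoint from it. This gives the following property.

> $(*)$ Let $g$ be honest, let $J$ be a piece of $g$, and suppose that $S$ covers $J\times\{y\}\subseteq\Omega_g$. Then $y=\langle e,t_e(g)\rangle_g$ for some $e$ with $J\subseteq X^e_g$.

Otherwise, $J\times\{y\}$ would be disjoint from the main segments, and we would have $\mu_g\ge T_g+u_g$. We will use that $(-a,-b)$ lies only in $X^2$, that $(b,a)$ lies only in $X^3$, and that $(c,b)$ lies only in $X^2$ and $X^3$.

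We claim that every honest gadget satisfies
$$t_1\le t_3\le t_2.\tag{10}$$
Consider shape (3) with $t=t_3$. Its upper rectangle spans the piece $(b,a)$ and ends below $\langle3,t_3\rangle$, so by $(*)$ it is not stabbed. Hence its lower rectangle is stabbed, and $(*)$ gives $t_1\le t_3$.

The second inequality is trivial if $t_3=1$. Otherwise, consider shape (2) with $t=t_3$. Its upper rectangle lies above all three main segments, so by $(*)$ it is not stabbed. Its lower rectangle spans $(-a,-b)$, so it must be stabbed at height $\langle2,t_2\rangle$. This gives $t_2\ge t_3$.

**Proof of part 1.** Consider a constraint with parameters $g,f,t,t'$, where $g$ and $f$ are honest and $g$ has value $t$. By (10), we have $t_1(g)\le t\le t_2(g)$, so no main segment of $g$ has its height in $I$. By $(*)$, no stem of the constraint is stabbed.

Every integer height in the other rectangles of the constraint belongs to the slab of $f$ or of a descendant of $f$. At these heights, the pieces $(-a_f,-b_f)$, $(c_f,b_f)$, and $(b_f,a_f)$ lie in $\Omega_f$. So we can apply $(*)$ to $f$.

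For an implication, the upper rectangle of (4) must be stabbed at height $\langle2,t_2(f)\rangle_f$, which gives $t_2(f)\le t'$. The upper rectangle of (5) must be stabbed at height $\langle3,t_3(f)\rangle_f$, which gives $t_3(f)\ge t'$. With (10) we obtain $t'\le t_3(f)\le t_2(f)\le t'$. Thus $f$ has value $t'$.

For an exclusion, suppose that $t_3(f)=t'$. Then $t_2(f)\ge t'$ by (10). The middle rectangle of (6) spans $(c_f,b_f)$ and ends below the second and third main segments of $f$. The top rectangle spans $(b_f,a_f)$ and ends below the third main segment. By $(*)$, neither is stabbed, which contradicts the feasibility of $S$. ∎

### B.3 Proof of Lemma 19

There are fewer than $r2^{3\ell}\le2^{4\ell}$ gadgets. Each contributes $O(q)$ shapes, since it has implications to at most three ancestors. The witnesses can be found by enumeration. This gives the bounds on size and time.

Suppose that $\Phi$ has a satisfying assignment. We give each gadget that represents a block or checks a type the smallest value that encodes the corresponding restriction of this assignment. All other gadgets get the value $1$. Every implication holds, so $\mathrm{OPT}\le T$ by Lemma 13.

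Now suppose that every assignment violates at least $\gamma m$ clauses, and apply Lemma 14 to an optimal solution. Consider a random root-to-leaf path and condition on the first $\ell$ bits of its string. This fixes the $L$ gadgets on the path that represent blocks. We show that the conditional expected number of dishonest gadgets on the path is at least $\gamma L/(8d)$.

This is clear if at least $\gamma L/(8d)$ of these $L$ gadgets are dishonest. Otherwise, let $\psi$ be the assignment that is encoded by the values of the honest ones, extended arbitrarily to the other blocks. The variables of a block occur in at most $4dm/L$ clauses. So fewer than $\gamma m/2$ clauses involve a block whose gadget is dishonest. Hence $\psi$ violates at least $\gamma m/2$ clauses that involve only blocks with honest gadgets. We call the types of these clauses *bad*.

Bits $\ell+1,\dots,2\ell$ are still uniformly random, and they select a type with $m'$ clauses with probability at least $m'/(2m)$. Thus they select a bad type with probability at least $\gamma/4$. In that event, the last $L$ gadgets on the path all check this type.

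If one of them were honest, then by part 1 of Lemma 14 its witness would agree with $\psi$ on all blocks of the type. This is impossible, because $\psi$ violates a clause of the type. So the conditional expectation is at least $\gamma L/4\ge\gamma L/(8d)$.

The path has $3L$ gadgets, and therefore $\varphi\ge\gamma/(24d)$. Part 2 of Lemma 14 gives
$$\mathrm{OPT}\ge\Big(1+\frac{\gamma}{576\,dr}\Big)T>\Big(1+\frac{\varepsilon_0}{r}\Big)T.\qquad∎$$

### B.4 Proof of Theorem 17

The instance of Lemma 19 consists of L-shapes and rectangles. On top of each of these rectangles, we attach a rectangle of twice the width and of vertical extent $1/2$, aligned on the left. This turns it into an L-shape. The optimum is unchanged, since a segment that stabs the attached part stabs the original rectangle once its height is rounded down. Doubling all $y$-coordinates and translating makes all coordinates non-negative integers.

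Given a formula with $M$ clauses, we apply Theorem 18. We may assume that $m$ exceeds a suitable constant. By Lemma 19, a $(1+\varepsilon_0/r)$-approximate solution has length at most $T$ if and only if the formula is satisfiable.

*Part 1.* Take $r:=1$ and $\ell:=\lceil\sqrt m\rceil$. Then (7) holds, and both $n$ and the construction time are $2^{O(\sqrt m)}$. The assumed algorithm runs in time
$$2^{O(\log^{1+\theta}n)}=2^{O(m^{(1+\theta)/2})}=2^{\tilde O(M^{(1+\theta)/2})}.$$

*Part 2.* Take $\ell:=\lceil1+3\log m\rceil$ and $r:=\lfloor m/\ell\rfloor$. Then $m/2\le L\le m$ and $2^\ell\ge2m^3$, so (7) holds. Both $n$ and the construction time are polynomial in $m$. With $\varepsilon:=\varepsilon_0/r\ge\varepsilon_0/m$, the assumed algorithm runs in time
$$2^{m^\theta(\log m)^{O(1)}}=2^{\tilde O(M^\theta)}.\qquad∎$$
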